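\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\cg}{\operatorname{cong}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approximate Multicommodity Flow\\ Using Uncoupled Electrical Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelner, Miller and Peng showed that a $1-\epsilon$ approximate maximum concurrent flow of $k$ commodities in an undirected graph with $m$ edges can be found in $\Ot(m^{4/3}\poly(k,\epsilon^{-1}))$ time. We give a short proof of their theorem, with the bound $\Ot(m^{4/3}k^4\epsilon^{-5})$. Its only outside ingredient is a nearly-linear time solver for ordinary electrical flows. The algorithm is gradient descent on a smoothed congestion. Each descent direction is an average of at most $3m^{1/3}$ electrical circulations, generated by a single update rule with no width threshold. The argument also covers maximum weighted multicommodity flow.\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $mk/\epsilon$. ``With high probability'' means with probability at least $1-m^{-c}$ for any fixed $c$. Arithmetic on reals, including square roots and exponentials, has unit cost.}
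\end{abstract}

\section{Introduction}

In a multicommodity flow problem, several flows compete for the capacity of one network. The input is an undirected graph $G=(V,E)$ with capacities $u:E\to\R_{>0}$ and demand vectors $d_1,\dots,d_k\in\R^V$. The maximum concurrent flow problem asks for the largest $\lambda$ for which there are flows $f_1,\dots,f_k$, with $f_i$ routing $\lambda d_i$, such that
\[
\sum_{i=1}^k |f_i(e)|\le u(e)\qquad\text{for all } e\in E.
\]

\subsection{Related Work}

Classical approximation schemes apply multiplicative weights to minimum cost flows \cite{LMP95,Rad97} or to shortest paths \cite{GK98,Mad10}. For one commodity, Christiano, Kelner, M\k{a}dry, Spielman and Teng \cite{CKM11} used electrical flows instead and obtained time $\Ot(m^{4/3}\poly(\epsilon^{-1}))$. Kelner, Miller and Peng \cite{KMP12} extended this bound to $k$ commodities. Their algorithm has three layers. The first chooses a $k\times k$ energy matrix for each edge, by matrix multiplicative weights or by rounding and fast convolution. The second generalizes \cite{CKM11} to these matrices. The third solves the resulting non-Laplacian systems by preconditioned Chebyshev iteration.

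Faster algorithms are now known, and each implies the theorem of \cite{KMP12}. Kelner, Lee, Orecchia and Sidford \cite{KLOS14} reach $m^{1+o(1)}k^2\epsilon^{-2}$ by constructing an oblivious routing. Sherman \cite{She17} reaches $\Ot(mk\epsilon^{-1})$ using congestion approximators, which are built in \cite{Pen16,LRW24,Vau26}. One can also insert an almost-linear time minimum cost or convex flow algorithm \cite{CKL22,KMPS26} into a reduction to single commodities \cite{Rad97,CY23,CGS25,Kol26}. Some of these reductions are short, but in each case the proof includes a substantial construction that already yields almost-linear time approximate maximum flow.

A separate line of work uses the method of \cite{CKM11}, called width reduction, for regression \cite{EV19} and for taking steps inside an $\ell_\infty$ box \cite{ALOW17,ABS21,ENV25}. The algorithms of Adil, Bullins and Sachdeva \cite{ABS21} and of Ene, Nguyen and Vladu \cite{ENV25} are the closest to ours in design. They minimize a sum of univariate functions of linear forms. They search over guesses for the value of each step, and they treat iterations differently according to whether the width exceeds a threshold.

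\subsection{Our Work}

Our aim is a simple proof, and we do not compete with the fastest running times. The only result we import is an electrical flow solver, which \cite{KMP12} also needs. Two observations remove the rest of the machinery.

First, the interaction between commodities can be left entirely to a gradient. For two commodities on a unit capacity edge, the load $|f_1|+|f_2|$ is the largest of the four numbers $\pm f_1\pm f_2$. The sum of their exponentials is $2\cosh f_1\cdot 2\cosh f_2$, and the same factorization holds for every $k$. So congestion has a smooth approximation whose gradient takes linear time to compute. To decrease it we need a circulation that has small congestion and correlates with the gradient. We can afford to lose polynomial factors in $k$, $\epsilon^{-1}$ and $\log m$ here, so one scalar resistance per edge is enough.

Second, at such low accuracy the $m^{1/3}$ bound has a very short proof. We average electrical circulations with weights $\tau_1,\tau_2,\dots$ that sum to $1$. Each weight except the last is chosen so that the resistance of the most loaded edge doubles. This lowers the energy, which starts at no more than $1$, by $\Omega(1/(m\tau_j^2))$. Hence $\sum_j\tau_j^{-2}=O(m)$, and only $O(m^{1/3})$ weights can satisfy both conditions. There is no width threshold, no discarded iteration and no binary search.

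\begin{theorem}\label{thm:main}
There is a randomized algorithm that takes an undirected graph with $m$ edges and arbitrary positive capacities, demands $d_1,\dots,d_k$, and $\epsilon\in(0,1)$, and runs in time
\[
\Ot(m^{4/3}k^4\epsilon^{-5}).
\]
With high probability it returns flows that obey the capacities and route $\lambda d_1,\dots,\lambda d_k$, where $\lambda$ is at least $1-\epsilon$ times the maximum possible.
\end{theorem}

This is Theorem 1.1 of \cite{KMP12}, with exponents no larger than those of either algorithm there. Section~\ref{sec:overview} outlines the proof, and Appendix~\ref{sec:weighted} treats maximum weighted multicommodity flow.

Most ingredients have earlier sources. Gradient descent on a soft maximum in the $\ell_\infty$ geometry comes from \cite{She13,KLOS14}. Our rescaling and our use of a maximum spanning tree follow \cite{She13}. Exponential weights on sign vectors appear in Section 7 of \cite{KMP12}. Multiplicative resistance updates, the floor on resistances and the energy argument come from \cite{CKM11}. Letting a bottleneck edge set the step length is the idea of Garg and K\"onemann \cite{GK98}, and the final counting of steps resembles the analysis of accelerated methods such as \cite{CJJ20}. Our contribution is the threshold-free routine of Section~\ref{sec:inner} and the short proof that it makes possible.

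\section{Preliminaries}

Components can be handled separately, so let $G$ be connected. We assume that each $d_i$ sums to zero and that some $d_i$ is nonzero, since otherwise the problem is trivial. Orient the edges arbitrarily, let $B\in\R^{E\times V}$ be the incidence matrix, and let $U$ be the diagonal matrix of capacities.

\subsection{Notation for $k$-Commodity Flows}

We measure flow in units of capacity. A \emph{flow} is a vector $x\in(\R^k)^E$, and it sends $u(e)x_i(e)$ units of commodity $i$ along $e$. It \emph{routes} $d=(d_1,\dots,d_k)$ if $B^TUx_i=d_i$ for all $i$. Flows that route $0$ are \emph{circulations}, and they form a linear space $\C$. The \emph{congestion} of $x$ is the norm
\[
\cg(x)=\max_e\|x(e)\|_1 .
\]
Let $\OPT$ be the least congestion of a flow routing $d$. The maximum concurrent flow value is $1/\OPT$. It therefore suffices to find a flow $x$ that routes $\lambda d$ for some $\lambda>0$ and satisfies
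\begin{equation}\label{eq:goal}
\lambda\,\OPT\ge(1-\epsilon)\cg(x),
\end{equation}
and to return $x/\cg(x)$.

\subsection{Quadratic Norms}

We write $|\cdot|$ for the Euclidean norm on $\R^k$. For flows $x,y$ and \emph{resistances} $r\in\R_{>0}^E$, put
\[
\ip{x}{y}=\sum_e x(e)^Ty(e),\qquad
\|x\|_r^2=\sum_e r_e|x(e)|^2,\qquad
\|x\|_\infty=\max_e|x(e)|.
\]
Note that $\|x\|_\infty\le\cg(x)\le\sqrt{k}\,\|x\|_\infty$. Projections are orthogonal with respect to $\|\cdot\|_r$. Throughout, $\ell=\log_2(6m)$.

\section{Overview of Our Approach}\label{sec:overview}

The algorithm consists of three routines, which we analyze from the inside out.
\begin{enumerate}
\item \textsc{MaxConcurrentFlow} (Section~\ref{sec:outer}) maintains a flow that routes a multiple of $d$. It lowers a smoothed congestion by subtracting circulations, and makes $\Ot(k^3\epsilon^{-5})$ calls to \textsc{Direction}.
\item \textsc{Direction} (Section~\ref{sec:inner}) finds a circulation with small entries that correlates with a given gradient. It makes at most $3m^{1/3}$ calls to \textsc{Project}.
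\item \textsc{Project} (Section~\ref{sec:electrical}) approximately projects a flow onto $\C$. It computes one ordinary electrical flow for each commodity.
\end{enumerate}

\section{Approximate Computation of Electrical Circulations}\label{sec:electrical}

\subsection{Electrical Circulations and Their Energy}

Fix $g\in(\R^k)^E$ with $\sum_e|g(e)|\le1$, and let $r$ be resistances with $r_e\ge|g(e)|$. Define
\[
Q_r(y)=2\ip{g}{y}-\|y\|_r^2,\qquad D(r)=\max_{y\in\C}Q_r(y).
\]
We call the maximizer $\bar v_r$ the \emph{electrical circulation} and $D(r)$ its \emph{energy}. We write $g/r$ for the flow whose value on $e$ is $g(e)/r_e$.

\begin{fact}\label{fact:energy}
The circulation $\bar v_r$ is the projection of $g/r$ onto $\C$. Moreover,
\begin{align}
Q_r(y)&=D(r)-\|y-\bar v_r\|_r^2\qquad\text{for all }y\in\C,\label{eq:pyth}\\
D(r)&=\|\bar v_r\|_r^2\le\|g/r\|_r^2\le1.\label{eq:small}
\end{align}
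\end{fact}

\begin{proof}
Completing the square gives $Q_r(y)=\|g/r\|_r^2-\|y-g/r\|_r^2$. So $\bar v_r$ is the projection, and \eqref{eq:pyth} is the Pythagorean theorem. Taking $y=0$ gives $D(r)=\|\bar v_r\|_r^2$. Projection does not increase the norm, and $\|g/r\|_r^2=\sum_e|g(e)|^2/r_e\le\sum_e|g(e)|\le1$.
\end{proof}

\subsection{Finding Almost Exact Projections}

Electrical flows can be approximated in nearly-linear time by the work of Spielman and Teng \cite{ST04}. We use the following version, due to Kelner, Orecchia, Sidford and Zhu, which meets the demands exactly.

\begin{theorem}[{\cite[Theorem 3.2]{KOSZ13}}]\label{thm:solver}
Given a connected graph with $m$ edges, resistances $\rho_e>0$, a vector $\chi\in\R^V$ summing to zero, and $\xi\in(0,1)$, a randomized algorithm finds $f\in\R^E$ with $B^Tf=\chi$ in time $O(m\log^{O(1)}m\cdot\log(m/\xi))$. The expectation of $\sum_e\rho_ef(e)^2$ is at most $1+\xi$ times the minimum of this sum subject to $B^Tf=\chi$.
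\end{theorem}

\begin{lemma}\label{lem:project}
Let $a$ be a flow, $\bar v$ its projection onto $\C$, and $\delta,p\in(0,1)$. There is a routine $\textsc{Project}(r,a,\delta)$ that runs in time $\Ot(km\log(2/(\delta p)))$ and returns $v\in\C$ such that, with probability at least $1-p$,
\begin{equation}\label{eq:success}
\|v-\bar v\|_r^2\le\delta\|a\|_r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The flow $\bar h=a-\bar v$ is orthogonal to $\C$, so it minimizes $\|\cdot\|_r^2$ among flows that route the same demands as $a$. This minimization splits into one electrical flow problem per commodity, with resistances $r_e/u(e)^2$. Apply Theorem~\ref{thm:solver} to each with $\xi=\delta p$, obtaining a flow $h$, and return $v=a-h\in\C$. Since $h-\bar h\in\C$,
\[
\mathbb{E}\|v-\bar v\|_r^2=\mathbb{E}\|h-\bar h\|_r^2=\mathbb{E}\|h\|_r^2-\|\bar h\|_r^2\le\delta p\|\bar h\|_r^2\le\delta p\|a\|_r^2 .
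\]
Markov's inequality gives \eqref{eq:success}.
\end{proof}

From now on we assume that every call to \textsc{Project} satisfies \eqref{eq:success}. We choose $p$ at the end of Section~\ref{sec:outer}.

\section{Approximately Finding a Descent Direction}\label{sec:inner}

Algorithm~\ref{alg:inner} averages electrical circulations while raising the resistances of the edges they use. Each step is as long as it can be without more than doubling any resistance.

\begin{algorithm}[ht]
\caption{$\textsc{Direction}(g,\gamma)$}\label{alg:inner}
\underline{Input:} $g\in(\R^k)^E$ with $\sum_e|g(e)|\le1$, and $\gamma\in(0,1]$.

\underline{Output:} A circulation $z$ as in Theorem~\ref{thm:inner}.
\begin{algorithmic}[1]
\STATE $\delta\leftarrow\gamma^2/(12m)$, \ $t\leftarrow0$, \ $z\leftarrow0$, \ $r_e\leftarrow|g(e)|+1/m$ for all $e$
\WHILE{$t<1$}
\STATE $v\leftarrow\textsc{Project}(r,g/r,\delta)$
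\STATE $\tau\leftarrow\min\{1/\|v\|_\infty,\ 1-t\}$, where $1/0=\infty$
\STATE $t\leftarrow t+\tau$, \ $z\leftarrow z+\tau v$, \ $r_e\leftarrow r_e(1+\tau|v(e)|)$ for all $e$
\ENDWHILE
\RETURN $z$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:inner}
\textsc{Direction} stops after at most $3m^{1/3}$ iterations and returns $z\in\C$ with $\|z\|_\infty\le\ell$. If some $y\in\C$ has $\|y\|_\infty\le1$ and $\ip{g}{y}\ge\gamma$, then $\ip{g}{z}\ge\gamma^2/24$.
\end{theorem}

Resistances only grow, so Fact~\ref{fact:energy} always applies and $r_e\ge1/m$. By \eqref{eq:small} and \eqref{eq:success}, every iteration has $\|v-\bar v_r\|_r^2\le\delta$. We track the total resistance and the energy.

\begin{lemma}\label{lem:potentials}
\leavevmode
\begin{enumerate}
\item At all times, $\sum_er_e\le6$.
\item If an iteration with $\tau=1/\|v\|_\infty$ changes $r$ to $r'$, then $\tau^{-2}\le3m\,(\delta+D(r)-D(r'))$.
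\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Part 1]
Let $W=\sum_er_e$. By \eqref{eq:small}, $\|v\|_r\le1+\sqrt\delta\le2$. By the Cauchy--Schwarz inequality, the value of $W$ after an iteration is
\[
W+\tau\sum_er_e|v(e)|\le W+2\tau\sqrt W\le(\sqrt W+\tau)^2 .
\]
Initially $W\le2$, and the step lengths sum to at most $1$. So $W\le(\sqrt2+1)^2<6$.
\end{proof}

\begin{proof}[Proof of Part 2]
Take an edge $e$ with $|v(e)|=1/\tau$, so that $r'_e=2r_e$. Put $y=\bar v_{r'}$. Then
\begin{align*}
r_e|v(e)-\bar v_r(e)|^2&\le\delta,\\
r_e|\bar v_r(e)-y(e)|^2&\le D(r)-Q_r(y)&&\text{by \eqref{eq:pyth}},\\
r_e|y(e)|^2&\le Q_r(y)-Q_{r'}(y)&&\text{since $r'\ge r$ and $r'_e-r_e=r_e$.}
\end{align*}
The three vectors on the left sum to $v(e)$, and $Q_{r'}(y)=D(r')$. Using $|a+b+c|^2\le3(|a|^2+|b|^2+|c|^2)$, we get
\[
\frac1{m\tau^2}\le r_e|v(e)|^2\le3\,(\delta+D(r)-D(r')).\qedhere
\]
\end{proof}

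\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Suppose the loop has not ended after $N\ge1$ iterations, with step lengths $\tau_1,\dots,\tau_N$. All of these iterations had $\tau=1/\|v\|_\infty$. Sum Part 2 over them and use $0\le D\le1$. Since $\sum_j\tau_j\le1$, convexity of $\tau\mapsto\tau^{-2}$ gives
\[
N^3\le\sum_{j=1}^N\tau_j^{-2}\le3m(N\delta+1)\le N/4+3m .
\]
Hence $N^3\le4m$, and there are at most $(4m)^{1/3}+1\le3m^{1/3}$ iterations. The output $z$ is a convex combination of the circulations $v$.

Next we bound $z$. We have $\tau|v(e)|\in[0,1]$, and $1+s\ge2^s$ on $[0,1]$. So each iteration multiplies $r_e$ by at least $2^{\tau|v(e)|}$, while it increases $|z(e)|$ by at most $\tau|v(e)|$. At the end $2^{|z(e)|}/m\le r_e\le6$, which gives $\|z\|_\infty\le\ell$.

Finally, let $y$ be as in the statement. Part 1 gives $\|y\|_r^2\le6$, so $D(r)\ge Q_r(\gamma y/6)\ge\gamma^2/3-\gamma^2/6=\gamma^2/6$. By \eqref{eq:pyth}, every iteration has
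\[
2\ip{g}{v}\ge Q_r(v)\ge D(r)-\delta\ge\gamma^2/12 .
\]
Averaging gives $\ip{g}{z}\ge\gamma^2/24$.
\end{proof}

\section{Algorithm for Maximum Concurrent Multicommodity Flow}\label{sec:outer}

We replace congestion by the smooth function
\[
\Phi(x)=\ln\sum_{e\in E}\ \sum_{s\in\{\pm1\}^k}\exp(s^Tx(e))=\ln\sum_{e\in E}\ \prod_{i=1}^k2\cosh x_i(e).
\]
It differs from $\cg(x)$ by at most $L=\ln(2^km)$. Algorithm~\ref{alg:outer} keeps the flow scaled up so that this error is relatively small, and takes descent steps until \textsc{Direction} finds no useful one.

\begin{algorithm}[ht]
\caption{\textsc{MaxConcurrentFlow}}\label{alg:outer}
\underline{Input:} A capacitated graph $G$, demands $d$, and $\epsilon\in(0,1)$.

\underline{Output:} A $1-\epsilon$ approximate maximum concurrent flow.
\begin{algorithmic}[1]
\STATE $K\leftarrow2L/\epsilon$, \ $\gamma\leftarrow\epsilon/(4\sqrt k)$, \ $\theta\leftarrow\gamma^2/24$, \ $\eta\leftarrow\theta/(\sqrt k\,\ell^2)$
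\STATE Route $d$ on a maximum capacity spanning tree, and scale to get $x$ with $\cg(x)=K$
\LOOP
\STATE \textbf{while} $\cg(x)<K$ \textbf{do} $x\leftarrow2x$
\STATE $g\leftarrow\nabla\Phi(x)/\sqrt k$, \ $z\leftarrow\textsc{Direction}(g,\gamma)$
\STATE \textbf{if} $\ip{g}{z}<\theta$ \textbf{then return} $x/\cg(x)$
\STATE $x\leftarrow x-\eta z$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:phi}
For all flows $x$ and $y$:
\begin{enumerate}
\item $\cg(x)\le\Phi(x)\le\cg(x)+L$.
\item $0\le\Phi(x+y)-\Phi(x)-\ip{\nabla\Phi(x)}{y}\le\cg(y)^2/2$.
\item $\nabla\Phi(x)$ can be computed in $O(km)$ time, and $\sum_e|\nabla\Phi(x)(e)|\le\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The double sum has $2^km$ terms, and the largest is $\exp(\cg(x))$. This gives Part 1.

The second derivative of $t\mapsto\Phi(x+ty)$ is the variance of $s^Ty(e)$ when $(e,s)$ is drawn with probability proportional to $\exp(s^T(x(e)+ty(e)))$. It lies in $[0,\cg(y)^2]$, so Taylor's theorem gives Part 2.

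The product formula gives $\partial\Phi/\partial x_i(e)=w_e\tanh x_i(e)$, where $w_e$ is proportional to $\prod_j\cosh x_j(e)$ and $\sum_ew_e=1$. Part 3 follows because $|\tanh|\le1$.
\end{proof}

By Part 3, $g$ is a valid input to \textsc{Direction}. Since $z\in\C$, the flow $x$ always routes $\lambda d$ for some $\lambda>0$, and $\lambda$ changes only when $x$ is doubled.

\begin{lemma}\label{lem:correct}
When the algorithm returns, $x$ satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Otherwise some $x^*$ routes $\lambda d$ with $\cg(x^*)<(1-\epsilon)\cg(x)$. Then $y=(x-x^*)/(2\cg(x))$ is a circulation with $\|y\|_\infty\le\cg(y)\le1$. We have $L=\epsilon K/2\le\epsilon\cg(x)/2$, so Parts 2 and 1 of Lemma~\ref{lem:phi} give
\[
\ip{\nabla\Phi(x)}{x-x^*}\ge\Phi(x)-\Phi(x^*)\ge\cg(x)-\cg(x^*)-L\ge\frac\epsilon2\cg(x).
\]
Thus $\ip{g}{y}\ge\gamma$. By Theorem~\ref{thm:inner}, $\ip{g}{z}\ge\theta$, and the algorithm would not have returned.
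\end{proof}

\begin{lemma}\label{lem:steps}
The algorithm doubles $x$ at most $\log_2(2m)$ times and takes at most $4K\ell^3/\theta^2$ descent steps.
\end{lemma}

\begin{proof}
Removing a tree edge $e$ leaves a cut $(S,V\setminus S)$, and routing $d$ on the tree sends $\sum_i|d_i(S)|$ units along $e$. Here $d_i(S)$ is the total demand of commodity $i$ in $S$. Every routing of $d$ sends at least this much across the cut. The cut has capacity at most $m\,u(e)$, because the tree has maximum capacity. So the tree routing has congestion at most $m\,\OPT$, and initially $\lambda\,\OPT\ge K/m$. Just after any doubling, $\lambda\,\OPT\le\cg(x)<2K$. This bounds the number of doublings.

By Part 1 of Lemma~\ref{lem:phi}, $\Phi$ is nonnegative and starts at no more than $K+L\le2K$. A doubling raises it by at most $\cg(x)+L\le2K$. In a descent step we have $\ip{\nabla\Phi(x)}{z}\ge\sqrt k\,\theta$ and $\cg(z)\le\sqrt k\,\ell$, so Part 2 gives
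\[
\Phi(x)-\Phi(x-\eta z)\ge\eta\sqrt k\,\theta-\frac{\eta^2k\ell^2}2=\frac{\theta^2}{2\ell^2}.
\]
The total decrease is at most $2K(1+\log_2(2m))\le2K\ell$, which bounds the number of steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $K=\Ot(k/\epsilon)$ and $\theta=\Theta(\epsilon^2/k)$. Suppose all calls to \textsc{Project} satisfy \eqref{eq:success}. By Theorem~\ref{thm:inner} and Lemma~\ref{lem:steps}, the number of calls is at most
\[
M=3m^{1/3}\left(4K\ell^3/\theta^2+1\right)=\Ot(m^{1/3}k^3\epsilon^{-5}),
\]
and the output is correct by Lemma~\ref{lem:correct}. Take $p=m^{-c}/M$, and abort if more than $M$ calls are needed. By a union bound, the algorithm fails with probability at most $m^{-c}$. Each call takes $\Ot(km)$ time, and these calls dominate the running time.
\end{proof}

\section{Comments/Extensions}

The graph enters the proof in only two places: in the projection onto $\C$, and in the choice of a starting flow within a polynomial factor of optimal. Apart from these, $\C$ could be any linear subspace of $(\R^k)^E$. Appendix~\ref{sec:weighted} makes use of this.

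We have not optimized the exponents of $k$ and $\epsilon$. In particular, Theorem~\ref{thm:inner} guarantees a correlation of order $\gamma^2$ when $\gamma$ is available. Accepting this loss lets us use the electrical circulations as they are, without normalizing them or guessing the value of the best direction.

\appendix

\section{Maximum Weighted Multicommodity Flow}\label{sec:weighted}

In this problem, also treated in \cite{KMP12}, commodity $i$ routes $F_id_i$ for a number $F_i$ of our choice, and we maximize a nonnegative weighted sum of the $F_i$. Assume every $d_i\ne0$. After dropping commodities of weight zero and rescaling the demands, the objective is the \emph{value} $\sum_iF_i$. We may allow $F_i<0$, since reversing such a commodity increases the value and preserves the congestion.

Let $\OPT$ now be the least congestion of a flow of value $1$, and let $\C'$ be the linear space of flows of value $0$. We need a projection routine for $\C'$.

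\begin{lemma}\label{lem:weighted}
Lemma~\ref{lem:project} holds with $\C'$ in place of $\C$.
\end{lemma}

\begin{proof}
Let $\bar b$ be the projection of $a$ onto $\C$. Let $\bar h^i$ be the flow of least $r$-norm that routes $d_i$ in commodity $i$ and is zero in the others. The $\bar h^i$ are orthogonal to $\C$ and to each other, and $\C\subseteq\C'$. So the projection of $a$ onto $\C'$ is $\bar v=\bar b+\sum_iF_i\bar h^i$ for some $F$ with $\sum_iF_i=0$, and $\sum_iF_i^2\|\bar h^i\|_r^2\le\|a\|_r^2$.

As in Lemma~\ref{lem:project}, compute $b\in\C$ and flows $h^i$, each routing $d_i$ in commodity $i$ and zero in the others. Allowing failure probability $p/(k+1)$ for each, we obtain
\[
\|b-\bar b\|_r^2\le\tfrac\delta4\|a\|_r^2,\qquad\|h^i-\bar h^i\|_r^2\le\tfrac\delta4\|\bar h^i\|_r^2 .
\]
The errors $h^i-\bar h^i$ lie in different commodities, so $v'=b+\sum_iF_ih^i\in\C'$ satisfies $\|v'-\bar v\|_r\le\sqrt\delta\,\|a\|_r$.

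Return the flow $v$ closest to $a$ among those of the form $b+\sum_iF'_ih^i$ with $\sum_iF'_i=0$. This minimizes a separable quadratic in $F'$ under one linear constraint, which takes $O(km)$ time with a Lagrange multiplier. Every $y\in\C'$ has $\|y-a\|_r^2=\|y-\bar v\|_r^2+\|\bar v-a\|_r^2$, so $\|v-\bar v\|_r\le\|v'-\bar v\|_r$.
\end{proof}

\begin{theorem}
With high probability, a $1-\epsilon$ approximate maximum weighted multicommodity flow can be found in time $\Ot(m^{4/3}k^4\epsilon^{-5})$.
\end{theorem}

\begin{proof}
Route each $d_i$ alone on the maximum capacity spanning tree, and start from the least congested of these $k$ flows. An optimal flow of value $1$ has some $F_i\ge1/k$, so the starting flow has congestion at most $km\,\OPT$. Run Algorithm~\ref{alg:outer} from this flow, scaled to congestion $K$, using Lemma~\ref{lem:weighted} for \textsc{Project}. The analysis applies with $\C'$ in place of $\C$ and ``has value $\lambda$'' in place of ``routes $\lambda d$''. The only change is that there are at most $\log_2(2km)$ doublings, which affects $M$ by a logarithmic factor.
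\end{proof}

\end{document}
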